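\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Span}{span}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title[Exact bounds for commutative matrix multiplication]
{A commutator proof of the exact bound $\lceil 7n/2\rceil$\\
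for commutative $2\times n$ by $n\times2$ matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 68Q17; Secondary 15A63, 15A69}
\keywords{Matrix multiplication; multiplicative complexity; commutative
algorithms; quadratic algorithms; lower bounds}

\begin{document}
\begin{abstract}
We prove that multiplying a $2\times n$ matrix by an $n\times2$ matrix
takes exactly $\lceil7n/2\rceil$ nonscalar multiplications over every
field, even for algorithms that use commutativity of the entries. This
closes the gap left by Ja'Ja's 1980 lower bound $\lceil27n/8\rceil$ for
integer coefficients. Polarization turns an algorithm with $r$ products
into commuting self-adjoint operators on a space of dimension $2r$. The
inputs account for $6n$ of these dimensions, and one commutation relation
forces $n$ more. An isotropy constraint on the remaining space gives new
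bounds for every product with two rows, and shows that $2\times3$ by
$3\times3$ multiplication takes exactly $15$ products. We also prove that
an $l\times n$ by $n\times m$ product needs $n(lm+l+m-1)/2$
multiplications if all output coefficient matrices have rank one. This
class contains the algorithms of Winograd, Waksman, and Rosowski, and
the bound matches Rosowski's count whenever $n$ is even or $m\geq3$ is
odd and $n\geq3$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

An algorithm for multiplying matrices of numbers may use the fact that
their entries commute. Winograd's inner-product identity does so by
multiplying linear forms that mix the two inputs, and saves about half
of the products~\cite{winograd68}. Its refinements by
Waksman~\cite{waksman} and Rosowski~\cite{rosowski} give the best known
counts for small formats. Lower bounds on tensor rank do not apply to
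such algorithms. For example, the $2\times2$ by $2\times n$ product has
rank $\lceil7n/2\rceil$~\cite{hopcroft-kerr,shitov}, yet a commutative
algorithm computes it with $3n+1$ multiplications.

The $2\times n$ by $n\times2$ product has the same tensor rank, but no
commutative saving has been found for it. Ja'Ja'~\cite{jaja} showed that
it needs at least $\lceil27n/8\rceil$ multiplications when the
coefficients are integers. Over an arbitrary field, Bl\"aser's
bound~\cite{blaser} gives $3n+1$. To our knowledge these have remained
the best lower bounds, and they leave open whether commutativity helps
in this format. We show that it does not.

Write $L_F(l,n,m)$ for the least $r$ such that the product of an
$l\times n$ matrix $X$ and an $n\times m$ matrix $Y$ can be written
\begin{equation}\label{eq:algorithm}
 XY=\sum_{t=1}^r f_t(X,Y)\,g_t(X,Y)\,C_t ,
\end{equation}
where $f_t,g_t$ are linear forms over the field $F$ in the entries of
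\emph{both} matrices, and $C_t\in F^{l\times m}$. Our lower bounds on
$L_F$ also hold for arbitrary straight-line programs with divisions
(Section~\ref{sec:conventions}).

\begin{theorem}\label{thm:main}
Over every field $F$ and for every $n\geq1$,
\begin{equation}\label{eq:main}
 L_F(2,n,2)=\left\lceil\frac{7n}{2}\right\rceil .
\end{equation}
\end{theorem}

The upper bound is classical and is recalled in
Appendix~\ref{app:upper}. The argument for the lower bound extends to
any number of columns, where it determines one further exact value.

\begin{theorem}\label{thm:two-rows}
Over every field $F$, for $m\geq3$ and $n\geq1$,
\begin{equation}\label{eq:two-rows}
 L_F(2,n,m)\geq\Bigl(m+2-\frac1{m+1}\Bigr)n .
\end{equation}
In particular $L_F(2,n,3)\geq19n/4$ and $L_F(2,3,3)=15$.
\end{theorem}

The algorithms of Winograd, Waksman, and Rosowski share a structural
feature: every coefficient matrix $C_t$ has rank one. Our last theorem
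treats this class in all formats, and also admits coefficient matrices
of higher rank when their factors are independent.

\begin{theorem}\label{thm:rank-one}
Suppose that in~\eqref{eq:algorithm} the forms $f_t,g_t$ with
$\rank C_t\geq2$, listed with multiplicity, are linearly independent.
This holds in particular if every $C_t$ has rank one. Then
\begin{equation}\label{eq:rank-one}
 r\geq\frac{n(lm+l+m-1)}{2}.
\end{equation}
The bound is attained if $n$ is even, or if $n\geq3$ and $m\geq3$ are
both odd.
\end{theorem}

\subsection{The commutator mechanism}
Each product $f_tg_t$ in~\eqref{eq:algorithm} polarizes to a hyperbolic
plane. The $r$ planes form a space $M$ of dimension $2r$ with a
nondegenerate symmetric form, and the input space $E$ embeds in $M$.
Entry $(i,j)$ of the coefficient matrices defines a diagonal operator
$D_{ij}$ on $M$. These operators commute and are self-adjoint. After a
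generic change of basis we may take $D_{00}$ to be the identity.

The form restricted to $E$ then describes a single entry of $XY$, so it
has a large radical $U$. What the inputs leave unused is the
\emph{residual space} $N=E^\perp/U$. For $l=m=2$,
\begin{equation}\label{eq:intro-count}
 \dim U=2n,\qquad 2r=6n+\dim N .
\end{equation}
The operators $D_{10}$ and $D_{01}$ induce maps $p,q\colon U\to N$.
Their compressions to $E$ are prescribed by matrix multiplication, and
these compressions alone do not account for the relation
$D_{10}D_{01}=D_{01}D_{10}$. The residual space must supply the
difference:
\begin{equation}\label{eq:intro-commutator}
 \ip{pu'}{qu}-\ip{pu}{qu'}=\omega(u,u')\qquad(u,u'\in U),
\end{equation}
where $\omega$ is an explicit nondegenerate alternating form. Hence
$(p,q)$ embeds $U$ in $N\oplus N$. This gives $\dim N\geq n$, and
\eqref{eq:intro-count} gives $2r\geq7n$.

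With more columns there are several maps $q_j$. Their commutation
relations make the joint image of any two of them isotropic, which
limits its dimension and yields Theorem~\ref{thm:two-rows}.
Theorem~\ref{thm:rank-one} applies a similar dimension count after
separating the row and column indices of each $C_t$.

\subsection{Background and related methods}
Hopcroft and Kerr~\cite{hopcroft-kerr} proved the rank formula
$\lceil7n/2\rceil$ over $\mathbb F_2$. Winograd~\cite{winograd71} proved
that $2\times2$ matrices need seven products even with commutativity,
which is the case $n=2$ of Theorem~\ref{thm:main}.
Spiizer~\cite{spiizer} has recently classified the optimal commutative
algorithms for that case in characteristic zero. For $l\leq m$,
Bl\"aser's substitution bound~\cite{blaser} reads
\[
 L_F(l,n,m)\geq ln+nm+l-n+m-3\qquad(l\geq2).
\]
It gives $4n+2$ for the format $(2,n,3)$ and $14$ for $(2,3,3)$. The
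bound~\eqref{eq:two-rows} exceeds it whenever $n\geq m$, before
rounding. Wood's flip-graph searches~\cite{wood} matched Rosowski's
upper bounds in all formats up to $5\times5$ and found no improvement.

The closest earlier work is Shitov's proof~\cite{shitov} that the rank
formula $\lceil7n/2\rceil$ holds over every field; we rely on the
account of it in~\cite[Section~2]{jyang}. Two ideas in
Section~\ref{sec:commutator} are his: dividing by a generic rank-one
slice, and playing two adjacent slices against each other. The use of
commuting diagonal operators goes back to Strassen~\cite{strassen83},
and symmetrizing a commutative algorithm is standard~\cite{jaja,bcs}.
Symmetrization produces matrix multiplication coupled with its
transpose, so the rank theorem cannot be quoted for it. We carry out the
argument in a self-adjoint form that treats both halves together. Since
bilinear algorithms are special cases of~\eqref{eq:algorithm},
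Theorem~\ref{thm:main} contains Shitov's theorem.

J.~Yang~\cite{jyang} and Tsyganov et al.~\cite{tsyganov} extended
Shitov's method to the rank of wider products, and
Burichenko~\cite{burichenko} had shown that the format $(2,3,3)$ has
rank $15$. These results concern bilinear algorithms only. The isotropy
lemma of Section~\ref{sec:isotropy} takes the place of Yang's
skew-augmentation lemma. Section~\ref{sec:split} uses the split
flattening with which S.~Yang et al.~\cite{syang} bound the sum of the
matrix ranks of one factor in a bilinear algorithm. For commutative
algorithms we add a count of the radicals of this flattening.

Section~\ref{sec:conventions} sets up the polarized algorithm.
Sections~\ref{sec:commutator}, \ref{sec:isotropy}, and~\ref{sec:split}
prove the three theorems in turn. Section~\ref{sec:consequences} gives
consequences, including partial results on $3\times3$ matrices. The
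appendix records the matching algorithms.

\section{Quadratic algorithms and polarization}\label{sec:conventions}

Put $\cX=F^{l\times n}$, $\cY=F^{n\times m}$, and $E=\cX\oplus\cY$. For
$e=(X,Y)\in E$, let
\[
 x_0(e),\ldots,x_{l-1}(e)\in F^n,\qquad
 y_0(e),\ldots,y_{m-1}(e)\in F^n
\]
be the rows of $X$ and the columns of $Y$. Entry $(i,j)$ of $XY$ is the
dot product $x_i(e)\cdot y_j(e)$.

\begin{definition}
A \emph{quadratic algorithm} of format $(l,n,m)$ and length $r$ is a
polynomial identity~\eqref{eq:algorithm}. The $C_t$ are its
\emph{coefficient matrices}. It is \emph{normalized} if $C_t[0,0]=1$ for
every $t$.
\end{definition}

We use the following theorem of Strassen~\cite{strassen73}; see
also~\cite[Chapter~14]{bcs}. Over an infinite field, if a set of
quadratic forms can be computed with $r$ nonscalar multiplications and
divisions, then it lies in the span of $r$ products of two linear forms.
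A program over a finite field is also a program over an infinite
extension. Thus a lower bound on $L_F$ that holds for every field
applies to all straight-line programs over every field.

Extending the field and deleting terms with $C_t=0$ do not increase the
length. In proving lower bounds we therefore assume that $F$ is infinite
and that every $C_t$ is nonzero. Transposition,
$(XY)^T=Y^TX^T$, exchanges $l$ and $m$ and replaces $C_t$ by $C_t^T$.

\begin{lemma}[Normalization]\label{lem:normalization}
Every algorithm can be transformed into a normalized one of the same
length, whose coefficient matrices are nonzero multiples of $GC_tH$ for
some $G\in\GL_l(F)$ and $H\in\GL_m(F)$. If $l\geq2$, row $1$ of $G$ may
be any prescribed nonzero vector.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:algorithm} to $G^{-1}X$ and $YH^{-1}$, and multiply by
$G$ on the left and $H$ on the right. The result is an algorithm with
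coefficient matrices $GC_tH$. The polynomial $\prod_t v^TC_tw$ in
$(v,w)$ is nonzero. Since $F$ is infinite, it is nonzero at some point,
and if $l\geq2$ we may also require $v$ to avoid a given line. Take
$v^T$ as row $0$ of $G$ and $w$ as column $0$ of $H$. Every $GC_tH$ then
has a nonzero $(0,0)$ entry, which can be absorbed into $f_t$.
\end{proof}

Give $F^2$ the hyperbolic form
$\ip{(\alpha,\beta)}{(\alpha',\beta')}=\alpha\beta'+\beta\alpha'$, and
let $M$ be the orthogonal sum of $r$ copies of $F^2$. This form is
symmetric and nondegenerate in every characteristic. Define
\[
 \iota_t(e)=\bigl(f_t(e),g_t(e)\bigr),\qquad
 \iota=(\iota_1,\ldots,\iota_r)\colon E\longrightarrow M,
\]
and let $D_{ij}$ act on the $t$-th plane of $M$ as the scalar
$C_t[i,j]$. The operators $D_{ij}$ are self-adjoint and commute.

\begin{lemma}[Polarization]\label{lem:polarization}
For all $e,e'\in E$,
\begin{equation}\label{eq:polarization}
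 \ip{\iota e}{D_{ij}\iota e'}
   =x_i(e)\cdot y_j(e')+x_i(e')\cdot y_j(e).
\end{equation}
The map $\iota$ is injective.
\end{lemma}
\begin{proof}
Evaluate entry $(i,j)$ of~\eqref{eq:algorithm} at $e+e'$ and subtract
its values at $e$ and $e'$. This gives~\eqref{eq:polarization}. If
$\iota e=0$, the right-hand side vanishes for all $e'$. Taking
$e'\in\cY$ shows that every $x_i(e)$ is zero, and taking $e'\in\cX$
shows that every $y_j(e)$ is zero.
\end{proof}

We identify $E$ with $\iota(E)$. We also use two elementary facts about
a subspace $S$ of a space with a nondegenerate symmetric or alternating
form: $S^\perp$ has dimension equal to the codimension of $S$, and the
form induced on $S^\perp/(S\cap S^\perp)$ is nondegenerate. Both hold in
characteristic two.

\section{From commuting operators to the bound
\texorpdfstring{$7n/2$}{7n/2}}\label{sec:commutator}

Fix a normalized algorithm of format $(l,n,m)$ with $l,m\geq2$, so that
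$D_{00}$ is the identity of $M$.

\subsection{The residual space}
By~\eqref{eq:polarization}, the form of $M$ restricts to $E$ as
\begin{equation}\label{eq:form-on-E}
 \ip{e}{e'}=x_0(e)\cdot y_0(e')+x_0(e')\cdot y_0(e).
\end{equation}
Its radical is
\[
 U=E\cap E^\perp=\{u\in E:x_0(u)=y_0(u)=0\},\qquad
 \dim U=(l+m-2)n .
\]
The residual space $N=E^\perp/U$ inherits a nondegenerate symmetric
form. Write $\kappa=\dim N$. Since $\dim E^\perp=2r-(l+m)n$, we have
\begin{equation}\label{eq:count}
 2r=2(l+m-1)n+\kappa .
\end{equation}
A lower bound on $r$ is therefore the same as a lower bound on $\kappa$.

\subsection{The commutator identities}
In the rest of this section, row indices lie in $\{1,\ldots,l-1\}$ and
column indices in $\{1,\ldots,m-1\}$.

\begin{lemma}[Residual identities]\label{lem:residual}
There are linear maps $p_i,q_j\colon U\to N$ such that, for all
$u,u'\in U$,
\begin{align}
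 \ip{D_{i0}u}{D_{0j}u'}
   &=x_i(u)\cdot y_j(u')+\ip{p_iu}{q_ju'},\label{eq:gram}\\
 \ip{p_iu'}{q_ju}-\ip{p_iu}{q_ju'}
   &=x_i(u)\cdot y_j(u')-x_i(u')\cdot y_j(u),\label{eq:commutator}\\
 \ip{p_iu}{p_{i'}u'}&=\ip{p_{i'}u}{p_iu'},\label{eq:pp}\\
 \ip{q_ju}{q_{j'}u'}&=\ip{q_{j'}u}{q_ju'}.\label{eq:qq}
\end{align}
\end{lemma}
\begin{proof}
For $\xi\in F^n$, let $\sigma(\xi)\in E$ have $x_0=\xi$ and all other
rows and columns zero. Let $\tau(\xi)\in E$ have $y_0=\xi$ and all other
rows and columns zero. By~\eqref{eq:form-on-E},
\[
 \ip{e}{\sigma(\xi)}=\xi\cdot y_0(e),\qquad
 \ip{e}{\tau(\xi)}=x_0(e)\cdot\xi\qquad(e\in E).
\]
For $u\in U$, equation~\eqref{eq:polarization} gives
\[
 \ip{e}{D_{i0}u}=x_i(u)\cdot y_0(e),\qquad
 \ip{e}{D_{0j}u}=x_0(e)\cdot y_j(u).
\]
Hence the vectors
\[
 D_{i0}u-\sigma(x_i(u)),\qquad D_{0j}u-\tau(y_j(u))
\]
belong to $E^\perp$. Let $p_iu$ and $q_ju$ be their classes in $N$.

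We have now written $D_{i0}u$ and $D_{0j}u'$ as sums of a vector in $E$
and a vector in $E^\perp$. Cross terms pair to zero, and
$\ip{\sigma(\xi)}{\tau(\eta)}=\xi\cdot\eta$. This
proves~\eqref{eq:gram}. Since the operators commute and are
self-adjoint,
\[
 \ip{D_{i0}u}{D_{0j}u'}=\ip{D_{0j}u}{D_{i0}u'}=\ip{D_{i0}u'}{D_{0j}u}.
\]
Expanding both ends by~\eqref{eq:gram} gives~\eqref{eq:commutator}.

Finally, $\ip{\sigma(\xi)}{\sigma(\eta)}=0$, so
$\ip{p_iu}{p_{i'}u'}=\ip{D_{i0}u}{D_{i'0}u'}$. The right-hand side is
unchanged when $i$ and $i'$ are exchanged, which proves~\eqref{eq:pp}.
The proof of~\eqref{eq:qq} is the same with $\tau$ in place of $\sigma$.
\end{proof}

\begin{proposition}[Joint injectivity]\label{prop:injective}
If $u\in U$ satisfies $p_iu=0$ and $q_ju=0$ for all $i$ and $j$, then
$u=0$.
\end{proposition}
\begin{proof}
The left-hand side of~\eqref{eq:commutator} vanishes for every $u'$.
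Taking $u'\in U\cap\cY$ with $y_1(u')$ arbitrary gives $x_i(u)=0$ for
each $i$. Taking $u'\in U\cap\cX$ with $x_1(u')$ arbitrary gives
$y_j(u)=0$ for each $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an algorithm of format $(2,n,2)$ and length $r$, and normalize it
by Lemma~\ref{lem:normalization}. Proposition~\ref{prop:injective} says
that $(p_1,q_1)\colon U\to N\oplus N$ is injective. As $\dim U=2n$, it
follows that $\kappa\geq n$. By~\eqref{eq:count},
$2r=6n+\kappa\geq7n$. Appendix~\ref{app:upper} gives an algorithm of
length $\lceil7n/2\rceil$.
\end{proof}

\section{Isotropy and products with two rows}\label{sec:isotropy}

For wider products, joint injectivity alone is wasteful, because it
allows each $q_j$ to use all of $N$ independently.
Equation~\eqref{eq:qq} shows that on average each can use only half.

\begin{lemma}[Isotropy bound]\label{lem:isotropy}
Let $N'$ be a finite-dimensional space with a nondegenerate symmetric
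form. Let $\phi_1,\ldots,\phi_k\colon U'\to N'$ be linear maps, with
$k\geq2$, such that
\[
 \ip{\phi_ju}{\phi_{j'}u'}=\ip{\phi_{j'}u}{\phi_ju'}
\]
for all $j,j'$ and all $u,u'\in U'$. Then
$\rank(\phi_1,\ldots,\phi_k)\leq\frac k2\dim N'$.
\end{lemma}
\begin{proof}
The form
\[
 \bigl((\alpha,\beta),(\alpha',\beta')\bigr)\longmapsto
 \ip{\alpha}{\beta'}-\ip{\beta}{\alpha'}
\]
on $N'\oplus N'$ is alternating and nondegenerate. By hypothesis it
vanishes on the image of $(\phi_j,\phi_{j'})$. That image is contained
in its own orthogonal complement, so
$\rank(\phi_j,\phi_{j'})\leq\dim N'$.

Let $\delta_j$ be the rank of $\phi_j$ on
$\ker\phi_1\cap\cdots\cap\ker\phi_{j-1}$. The joint map has rank
$\sum_j\delta_j$. For $j<j'$,
\[
 \delta_j+\delta_{j'}
 \leq\rank\phi_j+\rank\bigl(\phi_{j'}|_{\ker\phi_j}\bigr)
 =\rank(\phi_j,\phi_{j'})\leq\dim N'.
\]
Summing over all pairs gives
$(k-1)\sum_j\delta_j\leq\binom k2\dim N'$.
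\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-rows}]
Take a normalized algorithm of format $(2,n,m)$. Here $\dim U=mn$. By
Proposition~\ref{prop:injective}, and by Lemma~\ref{lem:isotropy}
applied to~\eqref{eq:qq} with $k=m-1$,
\[
 mn\leq\rank p_1+\rank(q_1,\ldots,q_{m-1})
   \leq\kappa+\frac{m-1}{2}\,\kappa=\frac{m+1}{2}\,\kappa .
\]
Equation~\eqref{eq:count} now gives
\[
 r=(m+1)n+\frac\kappa2\geq(m+1)n+\frac{mn}{m+1},
\]
which is~\eqref{eq:two-rows}. For $n=m=3$ the bound is $57/4$, so
$r\geq15$. Appendix~\ref{app:upper} gives an algorithm of length $15$.
\end{proof}

\section{Split flattening and rank-one coefficients}\label{sec:split}

Consider an algorithm of any format $(l,n,m)$; normalization is not
needed here. Put $\rho_t=\rank C_t\geq1$, and for $k\geq2$ define
\[
 S_k=\{t:\rho_t\geq k\},\qquad
 d_k=\dim\Span\{f_t,g_t:t\in S_k\}.
\]
The \emph{dependence defect} of the algorithm is
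\[
 \Delta=\sum_{k\geq2}\bigl(2|S_k|-d_k\bigr)\geq0 .
\]
It vanishes exactly under the hypothesis of
Theorem~\ref{thm:rank-one}. We shall prove the following inequality.

\begin{proposition}[Split bound with defect]\label{prop:split}
Every quadratic algorithm satisfies
\begin{equation}\label{eq:split}
 2r+\Delta\geq n(lm+l+m-1).
\end{equation}
\end{proposition}

\subsection{The split pairing}
Write $C_t=\sum_{s=1}^{\rho_t}a_{ts}b_{ts}^T$. For fixed $t$, the
vectors $a_{ts}\in F^l$ are linearly independent, and so are the
$b_{ts}\in F^m$. Let $\widetilde M$ be the orthogonal sum of hyperbolic
planes indexed by the pairs $(t,s)$, so that
\begin{equation}\label{eq:dim-split}
 \dim\widetilde M=2\sum_t\rho_t=2r+2\sum_{k\geq2}|S_k|.
\end{equation}
Define $\Phi\colon F^l\otimes E\to\widetilde M$ and
$\Psi\colon F^m\otimes E\to\widetilde M$ by
\[
 \Phi(v\otimes e)=\bigl((v\cdot a_{ts})\,\iota_t(e)\bigr)_{t,s},\qquad
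 \Psi(w\otimes e)=\bigl((w\cdot b_{ts})\,\iota_t(e)\bigr)_{t,s}.
\]
For $e=(X,Y)$ and $e'=(X',Y')$, Lemma~\ref{lem:polarization} gives
\begin{equation}\label{eq:split-pairing}
 \ip{\Phi(v\otimes e)}{\Psi(w\otimes e')}=v^T(XY'+X'Y)w .
\end{equation}
Set $h_\cX=\dim\Phi(F^l\otimes\cX)$ and
$h_\cY=\dim\Psi(F^m\otimes\cY)$.

\begin{lemma}[Dimension count]\label{lem:split-count}
We have $\dim\widetilde M\geq lnm-n+h_\cX+h_\cY$.
\end{lemma}
\begin{proof}
The pairing~\eqref{eq:split-pairing} is zero when $e,e'$ both lie in
$\cX$ or both lie in $\cY$. It therefore has two blocks. Between
$F^l\otimes\cY$ and $F^m\otimes\cX$ it is
\[
 \sum_{i,j,k}(v_iY_{jk})(w_kX'_{ij}),
\]
a perfect pairing of spaces of dimension $lnm$. Between $F^l\otimes\cX$
and $F^m\otimes\cY$ it is $(v^TX)(Y'w)$, which has rank $n$. The total
rank is $lnm+n$.

Suppose $\Phi(\alpha)=\Phi(\beta)$ with $\alpha\in F^l\otimes\cY$ and
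$\beta\in F^l\otimes\cX$. Then $\Phi(\alpha)$ is orthogonal to
$\Psi(F^m\otimes\cX)$, and the perfect block forces $\alpha=0$. Hence
$\dim\im\Phi=lnm+h_\cX$. In the same way $\dim\im\Psi=lnm+h_\cY$. The
pairing between these two subspaces has rank
\[
 lnm+n=\dim\im\Phi-\dim\bigl(\im\Phi\cap(\im\Psi)^\perp\bigr)
      \geq\dim\im\Phi+\dim\im\Psi-\dim\widetilde M .
\]
Substituting the two dimensions proves the claim.
\end{proof}

\subsection{The cost of higher rank}
A coefficient matrix of higher rank enlarges $\widetilde M$. It also
enlarges $h_\cX$ and $h_\cY$, and for independent factors the second
effect makes up for the first.

\begin{lemma}[Compensation]\label{lem:compensation}
We have $h_\cX+h_\cY\geq(l+m)n+\sum_{k\geq2}d_k$.
\end{lemma}
\begin{proof}
Let $d_k^\cX$ and $d_k^\cY$ be the dimensions of the spaces spanned by
the restrictions of $f_t,g_t$, $t\in S_k$, to $\cX$ and to $\cY$. A
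linear form on $E$ is determined by its two restrictions, so
$d_k\leq d_k^\cX+d_k^\cY$.

The restrictions of all the $f_t,g_t$ to $\cX$ span $\cX^*$, because
$\iota$ is injective. Run through the terms in order of nonincreasing
$\rho_t$ and select a basis of $\cX^*$ greedily from these restrictions.
Let $t(\lambda)$ be the term that supplies the basis element $\lambda$.
Each $S_k$ is an initial segment of the order, so exactly $d_k^\cX$
basis elements have $t(\lambda)\in S_k$.

For every selected $\lambda$ and every $s\leq\rho_{t(\lambda)}$, the
functional
\[
 v\otimes X\longmapsto(v\cdot a_{t(\lambda),s})\,\lambda(X)
\]
is a coordinate of $\Phi$ on $F^l\otimes\cX$. These functionals are
linearly independent: the $\lambda$ are independent, and for each
$\lambda$ so are the $a_{t(\lambda),s}$. Consequently
\[
 h_\cX\geq\sum_\lambda\rho_{t(\lambda)}=ln+\sum_{k\geq2}d_k^\cX .
\]
The same argument with the $b_{ts}$ gives
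$h_\cY\geq mn+\sum_{k\geq2}d_k^\cY$. Add the two inequalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split} and
Theorem~\ref{thm:rank-one}]
Equation~\eqref{eq:dim-split} and
Lemmas~\ref{lem:split-count} and~\ref{lem:compensation} give
\[
 2r+2\sum_{k\geq2}|S_k|\geq lnm-n+(l+m)n+\sum_{k\geq2}d_k ,
\]
which is~\eqref{eq:split}. Setting $\Delta=0$
gives~\eqref{eq:rank-one}. The algorithms of Appendix~\ref{app:upper}
have rank-one coefficient matrices and attain this bound in the stated
formats.
\end{proof}

\section{Further consequences}\label{sec:consequences}

Theorem~\ref{thm:main} also determines the cost over rings and the cost
of several independent products.

\begin{corollary}\label{cor:consequences}
\leavevmode
\begin{enumerate}
\item Over every nonzero commutative ring of constants, the shortest
quadratic algorithm of format $(2,n,2)$ has length $\lceil7n/2\rceil$,
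and the shortest of format $(2,3,3)$ has length $15$.
\item Over every field, $L_F(2,2,n)<L_F(2,n,2)$ for all $n\geq3$.
\item Computing independent products of formats
$(2,n_1,2),\ldots,(2,n_k,2)$ takes at least
$\lceil\frac72\sum_in_i\rceil$ nonscalar multiplications. If at most one
$n_i$ is odd, it is optimal to compute them separately.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), reduce an algorithm modulo a maximal ideal and apply
Theorems~\ref{thm:main} and~\ref{thm:two-rows}. The algorithms of
Appendix~\ref{app:upper} have integer coefficients. For (ii), that
appendix gives $L_F(2,2,n)\leq3n+1$, which is less than $7n/2$ for
$n\geq3$. For (iii), the sum of the $k$ products is a product of format
$(2,\sum_in_i,2)$. When at most one $n_i$ is odd, the resulting lower
bound equals $\sum_i\lceil7n_i/2\rceil$.
\end{proof}

Part (ii) shows that multiplicative complexity, unlike tensor rank,
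changes when the three dimensions are permuted. Ja'Ja'~\cite{jaja} found
this phenomenon over the integers. It thus persists over every field,
including algebraically closed ones.

\subsection{Three rows and three columns}
Rosowski multiplies $3\times3$ matrices with $21$ products.
Theorem~\ref{thm:rank-one} shows that this is optimal when $\Delta=0$.
The residual identities give a second sufficient condition, which places
no restriction on the factors $f_t,g_t$.

\begin{proposition}[Common null vector]\label{prop:null}
Suppose that in an algorithm of format $(3,n,3)$ the coefficient
matrices of rank at least two have a common nonzero left null vector, or
a common nonzero right null vector. Then $r\geq27n/4$.
\end{proposition}
\begin{proof}
After transposing if necessary, we have a common left null vector. Use
it as row $1$ of $G$ in Lemma~\ref{lem:normalization}. Every normalized
$C_t$ then has rank one or has row $1$ equal to zero. In both cases
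$C_t[1,j]=C_t[1,0]\,C_t[0,j]$, so $D_{1j}=D_{10}D_{0j}$. Evaluating
$\ip{u}{D_{1j}u'}$ by~\eqref{eq:polarization} and by~\eqref{eq:gram}
gives
\begin{equation}\label{eq:known}
 \ip{p_1u}{q_ju'}=x_1(u')\cdot y_j(u)\qquad(u,u'\in U,\ j=1,2).
\end{equation}

Put $A=p_1(U)$ and $Z=\ker p_1$. By~\eqref{eq:known}, $Z$ is contained
in the $2n$-dimensional space $U\cap\cX$; let $d$ be its codimension
there. As $\dim U=4n$, we have
\[
 \dim A=2n+d,\qquad a:=\dim A^\perp=\kappa-2n-d ,
\]
with orthogonal complements now taken in $N$. Let
$U'=\{u\in U:x_1(u)=0\}$, a space of dimension $3n$.
Equations~\eqref{eq:known} and~\eqref{eq:pp} give, respectively,
\begin{equation}\label{eq:containments}
 q_j(U')\subseteq A^\perp,\qquad p_2(Z)\subseteq A^\perp .
\end{equation}

Write $A_0=A\cap A^\perp$ and $b=\dim A_0$. The maps
$U'\to A^\perp/A_0$ induced by $q_1,q_2$ have joint rank at most $a-b$,
by~\eqref{eq:qq} and Lemma~\ref{lem:isotropy}. The map $U'\to N/A$
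induced by $p_2$ has rank at most $a$. Hence
\[
 U_1=\{u\in U':q_1u,\,q_2u\in A_0,\ p_2u\in A\}
\]
has dimension at least $3n-2a+b$. For $u\in U_1$ and $u'\in U'$ we have
$\ip{p_2u}{q_ju'}=0$ by~\eqref{eq:containments}.
So~\eqref{eq:commutator} becomes
\begin{equation}\label{eq:reduced}
 \ip{p_2u'}{q_ju}=x_2(u)\cdot y_j(u')-x_2(u')\cdot y_j(u).
\end{equation}

Take $u'\in Z\cap U'$ in~\eqref{eq:reduced}. The left-hand side is zero
by~\eqref{eq:containments}, and $y_j(u')=0$. Therefore
$x_2(u')\cdot y_j(u)=0$. The vectors $x_2(u')$ obtained in this way form
a subspace of $F^n$ of codimension at most $d$. Thus, for $u\in U_1$,
both $y_1(u)$ and $y_2(u)$ lie in a fixed space of dimension at most
$d$. It follows that $U_2=U_1\cap\cX$ satisfies
\[
 \dim U_2\geq3n-2a+b-2d .
\]

On the other hand, if $u\in U_2$ and $q_1u=0$, then~\eqref{eq:reduced}
gives $x_2(u)=0$ and hence $u=0$. So $q_1$ embeds $U_2$ in $A_0$, and
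$\dim U_2\leq b$. Comparing the two estimates,
\[
 3n\leq2(a+d)=2\kappa-4n .
\]
Thus $\kappa\geq7n/2$, and~\eqref{eq:count} gives
$r=5n+\kappa/2\geq27n/4$.
\end{proof}

\begin{corollary}\label{cor:twenty}
If a quadratic algorithm multiplies $3\times3$ matrices with at most
$20$ products, then $\Delta\geq2$, and its coefficient matrices of rank
at least two have no common nonzero null vector on either side.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:split} gives $40+\Delta\geq42$. A common null
vector would give $r\geq81/4>20$ by Proposition~\ref{prop:null}.
\end{proof}

\subsection{The remaining gaps}
By~\eqref{eq:count}, each result above is a statement about the
dimension of the residual space. For even $n$, the bounds proved here
compare with the algorithms of the appendix as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
Format & $\kappa$ & Lower bound & Attained\\
\midrule
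$(2,n,2)$ & $2r-6n$ & $n$ & $n$\\
$(2,n,3)$ & $2r-8n$ & $3n/2$ & $2n$\\
$(3,n,3)$, with a common null vector & $2r-10n$ & $7n/2$ & $4n$\\
\bottomrule
\end{tabular}
\end{center}
Only the first row is exact for all $n$. In the other two, integrality
closes the gap at $n=3$. We do not prove that $21$ is optimal among all
commutative algorithms for $3\times3$ matrices. That would require the
bound $\kappa\geq11$ for the algorithms left open by
Corollary~\ref{cor:twenty}.

\appendix
\section{Explicit witnesses}\label{app:upper}

The identities below are due to Rosowski~\cite{rosowski}; the first is a
division-free form of Waksman's algorithm~\cite{waksman}. All their
coefficients are integers.

\subsection{Even inner dimension}
For $n=2$, write $x_i=(a_i,b_i)$ and $y_j=(c_j,d_j)$. For $0\leq i<l$
and $1\leq j<m$, form
\begin{align*}
 s_i&=a_i(b_i+c_0), & s_i'&=b_i(d_0-a_i),\\
 h_j&=d_j(c_0+c_j), & h_{ij}&=(a_i+d_j)(b_i+c_0+c_j).
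\end{align*}
Expanding gives
\[
 x_i\cdot y_0=s_i+s_i',\qquad x_i\cdot y_j=h_{ij}-s_i-h_j .
\]
There are $2l+(m-1)+l(m-1)=lm+l+m-1$ products. Each occurs in only one
row or only one column of $XY$, so every coefficient matrix has rank
one. Splitting the inner index into pairs gives $n(lm+l+m-1)/2$ products
for every even $n$.

In particular $L_F(2,2,m)\leq3m+1$, and $L_F(2,n,2)\leq7n/2$ for even
$n$. For odd $n$, four further products handle the last inner index, for
a total of $7(n-1)/2+4=\lceil7n/2\rceil$.

\subsection{Odd inner dimension}
Let $a=(a_0,a_1,a_2)$ be a row of $X$, and let $Y=(b_{jk})$ be a
$3\times3$ matrix. For $j\neq k$ put
\[
 \pi_{jk}=\pi_{kj}=(a_k+b_{jk})(a_j+b_{kj})-b_{jk}b_{kj}
         =a_ja_k+a_jb_{jk}+a_kb_{kj}.
\]
Then
\[
 (aY)_j=a_j\Bigl(b_{jj}-\sum_{k\neq j}(a_k+b_{jk})\Bigr)
         +\sum_{k\neq j}\pi_{jk}.
\]
Each row costs six products, and the three products $b_{jk}b_{kj}$ are
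shared by all rows. The total is $6l+3$, which is $15$ for $l=2$ and
$21$ for $l=3$.

Rosowski~\cite[Section~2.2]{rosowski} extends this identity to all odd
$n,m\geq3$, using $n(lm+l+m-1)/2$ products. In his formulas, as in the
one above, each product either occurs in a single row of $XY$ or occurs
with the same coefficients in every row. All coefficient matrices
therefore have rank one.

\begin{thebibliography}{99}

\bibitem{winograd68}
S.~Winograd, A new algorithm for inner product,
\emph{IEEE Trans. Comput.} C-17 (1968), 693--694.

\bibitem{waksman}
A.~Waksman, On Winograd's algorithm for inner products,
\emph{IEEE Trans. Comput.} C-19 (1970), 360--361.

\bibitem{rosowski}
A.~Rosowski, Fast commutative matrix algorithm, arXiv:1904.07683, 2019.

\bibitem{hopcroft-kerr}
J.~E. Hopcroft and L.~R. Kerr, On minimizing the number of
multiplications necessary for matrix multiplication,
\emph{SIAM J. Appl. Math.} 20 (1971), 30--36.

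\bibitem{shitov}
Y.~Shitov, Determining the tensor rank of $(2,2,M)$ matrix
multiplication with GPT-5.6 Sol, preprint, 2026,
doi:10.13140/RG.2.2.29432.61441.

\bibitem{jaja}
J.~Ja'Ja', On the complexity of bilinear forms with commutativity,
\emph{SIAM J. Comput.} 9 (1980), 713--728.

\bibitem{blaser}
M.~Bl\"aser, Lower bounds for the multiplicative complexity of matrix
multiplication, \emph{Comput. Complexity} 8 (1999), 203--226.

\bibitem{winograd71}
S.~Winograd, On multiplication of $2\times2$ matrices,
\emph{Linear Algebra Appl.} 4 (1971), 381--388.

\bibitem{spiizer}
Y.~Spiizer, Partial homogenization and the structure of optimal
algebraic algorithms, arXiv:2611.23622, 2026.

\bibitem{wood}
I.~Wood, Exploring commutative matrix multiplication schemes via flip
graphs, arXiv:2506.22113, 2025.

\bibitem{jyang}
J.~Yang, New lower bounds on tensor rank of $(n,2,m)$ matrix
multiplication with GPT-6, arXiv:2609.14393, 2026.

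\bibitem{strassen83}
V.~Strassen, Rank and optimal computation of generic tensors,
\emph{Linear Algebra Appl.} 52/53 (1983), 645--685.

\bibitem{bcs}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi,
\emph{Algebraic Complexity Theory}, Springer, 1997.

\bibitem{tsyganov}
A.~Tsyganov, U.~Parkina, S.~Samsonov, and M.~Rakhuba, A lower bound for
$\langle3,2,m\rangle$ matrix multiplication, arXiv:2609.22054, 2026.

\bibitem{burichenko}
V.~P. Burichenko, On bilinear complexity of multiplication of a
$3\times2$ matrix by a $2\times3$ matrix,
\emph{Diskret. Mat.} 36 (2024), no.~1, 15--45.

\bibitem{syang}
S.~Yang, R.~Zhao, J.~Wu, et al., A structural proof of the lower bound
21 for $3\times3$ matrix multiplication over $\mathbb F_2$,
arXiv:2609.18722, 2026.

\bibitem{strassen73}
V.~Strassen, Vermeidung von Divisionen,
\emph{J. Reine Angew. Math.} 264 (1973), 184--202.

\end{thebibliography}
\end{document}
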